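\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{definition}
\newtheorem{problems}[theorem]{Problems}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title[DECOMPOSABLE ULTRAFILTERS AND EXPONENTS]{SHARP RESULTS ON DECOMPOSABLE\\ ULTRAFILTERS AND EXPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Lipparini proved that, for $m\geq1$, every $(\beth_m(\lambda^{+n}),\beth_m(\lambda^{+n}))$-regular ultrafilter is $\kappa$-decomposable for some $\kappa$ with $\lambda\leq\kappa\leq2^\lambda$. We extend this theorem and settle two problems about its optimality.

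(a) In ZFC, $\lambda^{+n}$ can be replaced by any $\rho\geq\lambda$ such that $2^\sigma$ takes finitely many values for $\lambda\leq\sigma\leq\rho$. For $\chi$-complete ultrafilters, fewer than $\chi$ values suffice, and $m$ can be any nonzero ordinal below $\chi$ (Theorem \ref{zfc}).

(b) The conclusion cannot be improved to $\lambda<\kappa\leq2^\lambda$, whether $\lambda$ is regular or singular. In particular, CH is consistent with an ultrafilter which is $\kappa$-decomposable exactly for $\kappa=\omega$ and $\kappa=2^{\omega_1}$. The exact consistency strength is one measurable cardinal (Theorem \ref{main}, Corollaries \ref{ends} and \ref{equi}).

(c) From a strongly compact cardinal, one ultrafilter refutes that improvement for all pairs $(m,n)\neq(1,0)$. From a supercompact cardinal below a measurable, there is a countably complete counterexample (Theorem \ref{compact}).

(d) The theorem does not extend to the cardinals lying strictly between $2^\lambda$ and $2^{\lambda^+}$ (Theorem \ref{between}).

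We also answer a question of Adler and Jorgensen, and show that the cardinal hypothesis in Silver's lemma on finest partitions is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For an ultrafilter $D$, let $K_D$ be the set of those infinite cardinals $\kappa$ for which $D$ is $\kappa$-decomposable. This set can have gaps only in the presence of large cardinals in inner models \cite{Do}. We study how the gaps are placed with respect to cardinal exponentiation. Our starting point is the following theorem of ZFC, which builds on work of Adler and Jorgensen \cite{AJ}.

\begin{theorem}[{\cite[Theorem 4.3(a$'$)]{Lp}}]\label{old}
Let $\mu=\beth_m(\lambda^{+n})$, where $1\leq m<\omega$ and $n<\omega$. If $|\prod_D\mu|>\mu$, and in particular if $D$ is $(\mu,\mu)$-regular, then $K_D\cap[\lambda,2^\lambda]\neq\emptyset$.
\end{theorem}

Two possible improvements are left open in \cite{Lp}.

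\smallskip
(I) \emph{Can $[\lambda,2^\lambda]$ be replaced by $(\lambda,2^\lambda]$?} This would follow from a positive answer to \cite[Problem 3.5(a)]{Lp}, a strong form of a question from \cite[p.~832]{AJ}. The test case, raised after \cite[Problem 6.8]{Lp}, is whether $K_D=\{\omega,2^{\omega_1}\}$ is possible when $2^\omega<2^{\omega_1}$.

\smallskip
(II) \emph{Does the conclusion hold whenever $K_D$ contains some $\mu$ with $2^\lambda<\mu<2^{\lambda^+}$?} This is \cite[Problem 4.4(a)]{Lp}.

\smallskip
In Section \ref{more} we enlarge, in ZFC, the range of cardinals to which Theorem \ref{old} applies. The rest of the paper, which is its main part, shows that both (I) and (II) have negative answers, relative to a measurable cardinal.

Several ways of producing gaps in $K_D$ are known. One can add many Cohen reals below a measurable cardinal (see \cite[Section 3]{Lp}), but then $2^\omega$ jumps over the gap. In the models of Sheard \cite{Sh}, of Ben-David and Magidor \cite{BM}, and of Jirattikansakul, Oren and Rinot \cite{JOR}, the gap ends at a strong limit cardinal. Such gaps are governed by Silver's lemma \cite[Lemma 2]{Si}:

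\smallskip
\emph{If $\nu$ is regular, $2^\nu<\kappa$, $D$ is over $I$ and $K_D\cap[\nu,\kappa)=\emptyset$, then there is a function $\varphi$ from $I$ to a cardinal $<\nu$ such that every function from $I$ to an ordinal $<\kappa$ is, modulo $D$, a function of $\varphi$.}

\smallskip
\noindent Such a $\varphi$ is called a \emph{finest partition}. For later work on the structure of $K_D$ see \cite{Go,Us}. A counterexample to (I) needs a gap which is crossed by $2^\nu$, but not by $2^{<\nu}$, and which admits no finest partition. To our knowledge, no such gap was known.

We now fix the terminology. An ultrafilter $D$ over $I$ is \emph{$\kappa$-decomposable} if some $f:I\to\kappa$ takes $\kappa$ values on each member of $D$. It is \emph{$(\mu,\gamma)$-regular} if there is a function $f$ from $I$ to the subsets of $\gamma$ of size $<\mu$ such that $\{i\mid\alpha\in f(i)\}\in D$ for all $\alpha<\gamma$. We put $\beth_0(\rho)=\rho$ and $\beth_{\alpha+1}(\rho)=2^{\beth_\alpha(\rho)}$, with suprema at limits. The following facts are standard; see \cite[Section 1 and the proof of Theorem 3.2]{Lp}. The second inequality in (iv) is due to Keisler \cite{Ke}.

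\begin{properties}\label{props}
Let $D$ be an ultrafilter over $I$.

(i) If $\kappa\in K_D$, then $D$ is $(\kappa,\kappa)$-regular. For regular $\kappa$ the converse holds, and $\kappa\notin K_D$ if and only if every $f:I\to\kappa$ is bounded on a member of $D$.

(ii) If $D$ is uniform over $\kappa$, then $\kappa=\max K_D$. Moreover, $D$ is $\chi$-complete if and only if $K_D$ has no element below $\chi$.

(iii) $(\mu,\gamma)$-regularity implies $(\sigma,\sigma)$-regularity for $\mu\leq\sigma\leq\gamma$, and $(\cf\mu,\cf\mu)$-regularity implies $(\mu,\mu)$-regularity.

(iv) If $D$ is $(\mu,\mu)$-regular, then $|\prod_D\mu|>\mu$ and $|\prod_D2^{<\mu}|\geq2^\mu$.

(v) $|\prod_D2^\mu|\leq2^{|\prod_D\mu|}$.
\end{properties}

For forcing and cardinal arithmetic we refer to \cite{Je}.

\section{More exponents.}\label{more}

Theorem \ref{old} moves up from $\lambda$ one cardinal at a time. It is enough to move one \emph{value of the continuum function} at a time. Since every ultrafilter is $\omega$-complete, Theorem \ref{old} is the case $\chi=\omega$, $\rho=\lambda^{+n}$ of (a) below. The proof uses its case $m=1$, $n=0$.

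\begin{theorem}\label{zfc}
Suppose that $\chi$ and $\lambda\leq\rho$ are infinite cardinals, $D$ is $\chi$-complete, and $|\{2^\sigma\mid\lambda\leq\sigma\leq\rho\}|<\chi$. Then $K_D\cap[\lambda,2^\lambda]\neq\emptyset$ in each of the following cases.

(a) For some ordinal $\alpha$ with $1\leq\alpha<\chi$, we have $|\prod_D\beth_\alpha(\rho)|>\beth_\alpha(\rho)$. This holds, in particular, if $D$ is $(\beth_\alpha(\rho),\beth_\alpha(\rho))$-regular.

(b) $\lambda<\rho$, $2^{<\rho}<2^\rho$, and $D$ is $(\rho,\rho)$-regular.
\end{theorem}

\begin{proof}
Let $D$ be over $I$, and assume $K_D\cap[\lambda,2^\lambda]=\emptyset$. Call an infinite cardinal $\mu$ \emph{fixed} if $|\prod_D\mu|=\mu$. By Theorem \ref{old}, $2^\lambda$ is fixed. By \ref{props}(v), if $\mu$ is fixed then so is $2^\mu$. By $\chi$-completeness, a supremum of fewer than $\chi$ fixed cardinals is fixed.

We claim that $2^\sigma$ is fixed whenever $\lambda\leq\sigma\leq\rho$. Otherwise let $\sigma$ be the least counterexample. Then $\sigma>\lambda$, and $2^\tau<2^\sigma$ for all $\tau<\sigma$. We first check that $\cf\sigma\notin K_D$.

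Suppose that $2^{<\sigma}=2^\tau$ for some $\tau\in[\lambda,\sigma)$. Then $\sigma$ is regular, since otherwise $2^\sigma=2^\tau$ by the Bukovsk\'y--Hechler theorem. If $\sigma\in K_D$, then \ref{props}(i)(iv) give $2^\sigma\leq|\prod_D2^\tau|=2^\tau$, a contradiction. If there is no such $\tau$, then the cardinals in $[\lambda,\sigma)$ at which the continuum function takes a new value are cofinal in $\sigma$. So $\cf\sigma<\chi$, and \ref{props}(ii) applies.

Let $(\sigma_\xi)_{\xi<\cf\sigma}$ be an increasing sequence of ordinals $\geq\lambda$ cofinal in $\sigma$. For $f:I\to\mathcal P(\sigma)$, put $f_\xi(i)=f(i)\cap\sigma_\xi$. If $f$ and $g$ differ modulo $D$, then the least $\xi$ with $f_\xi(i)\neq g_\xi(i)$ is bounded on a member of $D$. Hence $f_\xi$ and $g_\xi$ differ modulo $D$ for some $\xi$. Therefore
\[
\Bigl|\prod\nolimits_D2^\sigma\Bigr|\leq\prod_{\xi<\cf\sigma}\Bigl|\prod\nolimits_D2^{|\sigma_\xi|}\Bigr|\leq(2^\sigma)^{\cf\sigma}=2^\sigma ,
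\]
and the claim is proved.

By induction, $\beth_\alpha(\rho)$ is fixed for $1\leq\alpha<\chi$, so (a) fails. If $\lambda<\rho$, then $2^{<\rho}$ is fixed as well, so (b) fails by \ref{props}(iv).
\end{proof}

\begin{remarks}
(a) Theorem \ref{zfc} goes beyond Theorem \ref{old} already for $\chi=\omega$. For instance, if $2^{\lambda^+}=2^{\lambda^{+\omega}}$, then it applies to $\rho=\lambda^{+\omega+1}$, whatever the value of $2^\rho$.

(b) The bound on $\alpha$ is exact. Let $\chi<\lambda$ be $\omega$ or a measurable cardinal, and let $D$ be uniform and $\chi$-complete over $\chi$. Then $K_D=\{\chi\}$, while $D$ is $(\beth_\chi(\rho),\beth_\chi(\rho))$-regular by \ref{props}(iii).

(c) For $\chi=\omega$, countably many values are too many. In the model of \cite{BM}, GCH holds and some uniform ultrafilter over $\omega_{\omega+1}$ is $\omega_n$-decomposable for no $n$ with $0<n<\omega$. Take $\lambda=\omega_1$ and $\rho=\omega_\omega$.

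(d) Theorem \ref{between} will show that $2^{<\rho}<2^\rho$ cannot be omitted from \ref{zfc}(b).
\end{remarks}

\section{Narrow filters on Cohen algebras.}\label{narrow}

From now on $\nu$ is an uncountable regular cardinal, and \emph{small} means of cardinality $<\nu$. Let $\C(X)$ be the set of small partial functions from $X$ to $2$, ordered by reverse inclusion. For $\theta\geq\nu$, $\C(\theta)$ adds $\theta$ Cohen subsets of $\nu$. All filters are proper.

A filter $G$ on a complete Boolean algebra is \emph{$\tau$-narrow} if every set with join $1$ has a subset of size $<\tau$ whose join lies in $G$. For the completion $B(\Q)$ of a poset $\Q$, it suffices to check this for dense subsets of $\Q$.

Filters of this kind on algebras with a dense subset of size $\nu$ go back to Laver \cite{La2} and Huberich \cite{Hu}, who used them to obtain nonregular ultrafilters. See also \cite[Section 5]{BG} for indecomposable ultrafilters on Boolean algebras. We need $\nu$-narrow filters on $B(\C(\theta))$ with $\theta>2^\nu$.

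Fix a cardinal $\theta\geq\nu$ and a sufficiently large regular $\Theta$. A \emph{model} is a small $N\prec H(\Theta)$ such that $\nu,\theta\in N$ and $\delta_N=N\cap\nu$ is an ordinal. Every small set which belongs to a model is a subset of it.

\begin{lemma}\label{amalg}
Suppose that $\mathcal S$ is a family of models such that:

(i) every dense subset of $\C(\theta)$ belongs to some $N\in\mathcal S$;

(ii) if $N,N'\in\mathcal S$, $\delta_N\leq\delta_{N'}$ and $p\in\C(\theta)\cap N$, then $p\rest N'\in N'$.

Let $\chi<\nu$ be an infinite regular cardinal, and suppose that the members of $\mathcal S$ are closed under sequences of length $<\chi$ (this is automatic for $\chi=\omega$). Then $B(\C(\theta))$ has a $\chi$-complete $\nu$-narrow filter.
\end{lemma}

\begin{proof}
Consider the elements $\bigvee(E\cap N)$, where $N\in\mathcal S$ and $E\in N$ is dense. By (i), it is enough to show that fewer than $\chi$ of them always have nonzero meet.

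List the relevant pairs as $(N_\xi,E_\xi)$, for $\xi<\eta<\chi$, so that $\delta_{N_\xi}$ is nondecreasing. We choose pairwise compatible $p_\xi\in E_\xi\cap N_\xi$ by recursion. At stage $\xi$ let $r=\bigcup_{\zeta<\xi}p_\zeta$. By (ii) and closure, $r\rest N_\xi\in N_\xi$. By elementarity this condition has an extension $p_\xi\in E_\xi\cap N_\xi$. Since $\dom p_\xi\subseteq N_\xi$, the conditions $p_\xi$ and $r$ are compatible.

Finally, $\bigcup_{\xi<\eta}p_\xi$ is a condition below every $\bigvee(E_\xi\cap N_\xi)$.
\end{proof}

\begin{prop}\label{mahlo}
If $\nu$ is Mahlo and $\chi<\nu$ is an infinite regular cardinal, then $B(\C(\theta))$ has a $\chi$-complete $\nu$-narrow filter.
\end{prop}

\begin{proof}
Let $\mathcal S$ consist of the models $N$ such that $\delta_N$ is a regular cardinal $>\chi$ and every subset of $N$ of size $<\delta_N$ belongs to $N$. Condition \ref{amalg}(ii) holds because $p\rest N'\subseteq N'$ and $|p|<\delta_N\leq\delta_{N'}$.

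Given a dense $E$, build a continuous chain of models $(N_\delta)_{\delta<\nu}$ with $E\in N_0$ and $\mathcal P(N_\delta)\subseteq N_{\delta+1}$. There is a regular $\delta>\chi$ with $N_\delta\cap\nu=\delta$, and then $N_\delta\in\mathcal S$.
\end{proof}

Proposition \ref{mahlo} is all that Theorem \ref{compact} needs. In order to treat every $\nu$, including successors of singular cardinals, we use Jensen's \emph{global square}. It provides, for each singular limit ordinal $\gamma$, a club $C_\gamma\subseteq\gamma$ of order type $<\gamma$, in such a way that every limit point $\beta<\gamma$ of $C_\gamma$ is singular and satisfies $C_\beta=C_\gamma\cap\beta$.

Global square implies $\Box_\mu$ for every $\mu$. For singular $\mu$, a standard thinning then yields clubs $c_\gamma\subseteq\gamma$, for limit $\gamma<\mu^+$, such that $|c_\gamma|<\mu$ and $c_\beta=c_\gamma\cap\beta$ at limit points $\beta$ of $c_\gamma$ (see \cite{Cu}). Global square holds in $L[U]$ \cite{JZ}, and it persists under forcing which preserves cofinalities. The sets $A(\alpha,i)$ in the next proof form a variant of the Jensen matrices of \cite{FM}; compare also the construction of cofinal Kurepa families in \cite{To}.

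\begin{prop}\label{square}
Assume global square. Suppose that $\nu^{<\nu}=\nu$, and that $\mu^{<\nu}=\mu^+$ whenever $\cf\mu<\nu<\mu$. Then $B(\C(\theta))$ has a $\nu$-narrow filter.
\end{prop}

\begin{proof}
\emph{Step 1: a height function.} Define $h:\theta^+\to\nu$ by recursion. Put $h(\gamma)=\gamma$ for $\gamma<\nu$, put $h(\gamma)=h(\otp C_\gamma)$ for singular limit $\gamma>\nu$, and put $h(\gamma)=0$ otherwise. We claim:

\smallskip
(1) If $(\gamma_\delta)_{\delta<\nu}$ is continuous, nondecreasing and not eventually constant, with supremum $\beta<\theta^+$, then $h(\gamma_\delta)=\delta$ for club many $\delta$.

\smallskip
Any two such sequences with the same supremum agree on a club. This gives (1) for $\beta=\nu$, and we proceed by induction on $\beta$. If $\beta>\nu$, let $c:\beta'\to C_\beta$ be the increasing enumeration, so that $\beta'<\beta$. Let $(\gamma'_\delta)_{\delta<\nu}$ be strictly increasing, continuous and cofinal in $\beta'$. For club many limit $\delta$ we have $\gamma_\delta=c(\gamma'_\delta)>\nu$ and $h(\gamma'_\delta)=\delta$. For these $\delta$, coherence gives $\otp C_{\gamma_\delta}=\gamma'_\delta$, hence $h(\gamma_\delta)=\delta$.

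\smallskip
\emph{Step 2: matrices.} Let $\mu\leq\theta$ be a cardinal with $\cf\mu<\nu<\mu$. Fix cardinals $\mu_i\geq\nu$, for $i<\cf\mu$, increasing to $\mu$. Fix also clubs $c_\gamma$ as above, and a list $(z_\alpha)_{\alpha<\mu^+}$ of the small subsets of $\mu$. Put $A(0,i)=\emptyset$ and $A(\alpha+1,i)=A(\alpha,i)\cup z_\alpha$. For limit $\gamma<\mu^+$ put
\[
A(\gamma,i)=\bigcup_{\xi\in c_\gamma}A(\xi,i)\quad\text{if }|c_\gamma|\leq\mu_i,
\]
and $A(\gamma,i)=\emptyset$ otherwise. Let $J_\alpha$ be the family of sets contained in $A(\alpha,i)$ for some $i$.

By induction, $|A(\alpha,i)|\leq\mu_i$, the sets $A(\alpha,i)$ increase with $i$, and the families $J_\alpha$ increase with $\alpha$. Every small subset of $\mu$ lies in some $J_\alpha$. Coherence gives:

\smallskip
(2) If $|c_\beta|\leq\mu_i$ and $\gamma$ is a limit point of $c_\beta$, then $A(\gamma,i)=\bigcup_{\xi\in c_\beta\cap\gamma}A(\xi,i)$.

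\smallskip
In particular, if $\cf\beta\geq\nu$, then every small member of $J_\beta$ lies in $J_\gamma$ for some $\gamma<\beta$.

\smallskip
\emph{Step 3: the family $\mathcal S$.} Fix a parameter $w$ which codes $h$, the objects of Step 2 for all $\mu$, a list of $\C(\nu)$ of length $\nu$, and a bijection $\pi_z:z\to|z|$ for each $z\subseteq\theta$. Let $\mathcal S$ consist of the models $N$ with $w\in N$ such that:

\smallskip
(3) if $\gamma<\theta^+$ is a limit point of $N\cap\theta^+$ and $\gamma\notin N$, then $h(\gamma)=\delta_N$;

(4) $N\cap\mu\in J_{\sup(N\cap\mu^+)}$, for each $\mu\in N$ as in Step 2.

\smallskip
We shall repeatedly use the following observation. If $N$ is a model, $\alpha\notin N$, and $\beta$ is the least ordinal of $N$ above $\alpha$, then $\cf\beta\geq\nu$. Indeed, otherwise $N\cap\beta$ would be cofinal in $\beta$.

To verify \ref{amalg}(i), let $E$ be dense. Take a continuous chain of models $(N_\delta)_{\delta<\nu}$ with $E,w\in N_0$ and $N_\delta\in N_{\delta+1}$, and let $N^*$ be its union. For $\beta\in N^*$ with $\beta\leq\theta^+$ and $\cf\beta\geq\nu$, put $\gamma^\beta_\delta=\sup(N_\delta\cap\beta)$. By (1), $h(\gamma^\beta_\delta)=\delta$ for club many $\delta$.

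Next let $\mu\in N^*$ be as in Step 2, and let $\beta^*=\sup(N^*\cap\mu^+)$. By elementarity, each $N_\delta\cap\mu$ lies in $J_{\beta^*}$. Since $\cf\mu<\nu$, there is a single $i$ with $N^*\cap\mu\subseteq A(\beta^*,i)$ and $|c_{\beta^*}|\leq\mu_i$. For each $x\in N^*\cap\mu$ choose $\xi(x)\in c_{\beta^*}$ with $x\in A(\xi(x),i)$. For club many $\delta$, the ordinal $\gamma^{\mu^+}_\delta$ is a limit point of $c_{\beta^*}$ which exceeds $\xi(x)$ for all $x\in N_\delta\cap\mu$. By (2), for these $\delta$ we have $N_\delta\cap\mu\subseteq A(\gamma^{\mu^+}_\delta,i)$.

By diagonal intersection, some $\delta$ with $N_\delta\cap\nu=\delta$ lies in the clubs attached to all $\beta,\mu\in N_\delta$. Then $N_\delta$ satisfies (4). It satisfies (3), because each $\gamma$ considered there equals $\gamma^\beta_\delta$, where $\beta$ is the least ordinal of $N_\delta$ above $\gamma$.

\smallskip
\emph{Step 4: verification of \ref{amalg}(ii).} Let $N,N'\in\mathcal S$ with $\delta_N\leq\delta_{N'}$. For $\gamma\in N\cap\theta^+$ we have $h(\gamma)<\delta_N$. So (3), applied to $N'$, gives:

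\smallskip
(5) every limit point of $N'\cap\theta^+$ which belongs to $N\cap\theta^+$ belongs to $N'$.

\smallskip
We show, by induction on the ordinals $\eta\leq\theta$ in $N\cap N'$, that $p\rest N'\in N'$ for all $p\in\C(\eta)\cap N$. If $\eta\leq\nu$, then the index of $p$ in the list of $\C(\nu)$ is below $\delta_N$. So $p\in N'$ and $p\rest N'=p$.

Let $\eta>\nu$, and put $t=\dom p\cap N'$. It suffices to find $z\in N\cap N'$ with $t\subseteq z\subseteq\eta$ and $|z|<\eta$. Indeed, the induction hypothesis then applies to $q=(p\rest z)\circ\pi_z^{-1}\in\C(|z|)\cap N$, and $p\rest N'=(q\rest N')\circ\pi_z\in N'$.

If $\eta$ is not a cardinal, take $z=\eta$.

Suppose that $\eta$ is a cardinal with $\cf\eta\geq\nu$, and let $\gamma=\sup t<\eta$. If $t$ is empty or has a maximum, then $\gamma\in N\cap N'$. Otherwise $\gamma$ lies in the closure of $\dom p$, a small member of $N$. Thus $\gamma\in N$, and $\gamma\in N'$ by (5). Take $z=\gamma+1$.

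Finally, suppose that $\eta=\mu$ is a cardinal with $\cf\mu<\nu$. Every $i<\cf\mu$ belongs to $N\cap N'$. Let $\alpha$ be least such that $t\in J_\alpha$. We prove that $\alpha\in N\cap N'$, so that $z=A(\alpha,i)$ works for large $i$.

Suppose $\alpha\notin N$, and let $\beta$ be the least ordinal of $N$ above $\alpha$. Then $\cf\beta\geq\nu$. Also $\beta<\mu^+$, because $\dom p\in J_\zeta$ for some $\zeta\in N\cap\mu^+$. Choose $i$ with $t\subseteq A(\beta,i)$. The small set $\dom p\cap A(\beta,i)$ belongs to $N$, so by Step 2 and elementarity it lies in $J_\gamma$ for some $\gamma\in N\cap\beta$. Then $\gamma<\alpha$ and $t\in J_\gamma$, a contradiction. Hence $\alpha\in N$.

Suppose $\alpha\notin N'$. Let $\beta\leq\mu^+$ be the least ordinal of $N'$ above $\alpha$, and let $\gamma=\sup(N'\cap\beta)\leq\alpha$. We claim that $t\in J_\gamma$. If $\beta=\mu^+$, this follows from (4). Otherwise choose $i$ with $t\subseteq A(\beta,i)$ and $|c_\beta|\leq\mu_i$. By elementarity, $\gamma$ is a limit point of $c_\beta$, and each element of $t$ lies in $A(\xi,i)$ for some $\xi\in c_\beta\cap N'$. So $t\subseteq A(\gamma,i)$ by (2). By minimality, $\alpha=\gamma$. Thus $\alpha\in N$ is a limit point of $N'\cap\theta^+$, and (5) gives $\alpha\in N'$, a contradiction.

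Lemma \ref{amalg}, with $\chi=\omega$, completes the proof.
\end{proof}

\section{The ends of the interval.}\label{sends}

Call a filter $F$ over $I$ \emph{$(\tau,\kappa)$-narrow} if every function from $I$ to an ordinal $<\kappa$ takes fewer than $\tau$ values on some member of $F$. Every ultrafilter $D\supseteq F$ then satisfies $K_D\cap[\tau,\kappa)=\emptyset$.

In this section and the next, $U$ is an ultrafilter over $I$ whose ultrapower $j:V\to M$ is well-founded and has critical point $\kappa>\nu$. Thus $M$ is closed under $\kappa$-sequences. The next lemma is the usual method of generic embeddings.

\begin{lemma}\label{transfer}
Let $W$ be a generic extension of $V$, and let $\Q\in W$ force that $j$ lifts to an elementary embedding $j^*$ defined on $W$. Suppose that, in $W$, $B(\Q)$ has a $\chi$-complete $\tau$-narrow filter $G$, where $\chi,\tau<\kappa$. Then, in $W$, $U$ is contained in a $\chi$-complete $(\tau,\kappa)$-narrow filter.
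\end{lemma}

\begin{proof}
Work in $W$. For $X\subseteq I$, let $e(X)\in B(\Q)$ be the Boolean value of ``$[\mathrm{id}]_U\in j^*(X)$''. Then $e$ is a Boolean homomorphism, and $e(X)=1$ for $X\in U$. Since $j^*$ fixes all ordinals below $\kappa$, the map $e$ preserves unions and intersections of fewer than $\kappa$ sets. So $F=e^{-1}(G)$ is a $\chi$-complete filter containing $U$.

If $f:I\to\gamma<\kappa$, then the elements $e(f^{-1}\{\xi\})$, for $\xi<\gamma$, have join $1$. Hence there is $x\subseteq\gamma$ of size $<\tau$ with $e(f^{-1}x)\in G$, that is, $f^{-1}x\in F$.
\end{proof}

Our main instance is $W=V[H]$, with $H$ generic for $\C(\kappa)$. We have $j(p)=p$ for $p\in\C(\kappa)$, and
\[
j(\C(\kappa))=\C(j(\kappa))\cong\C(\kappa)\times\C(j(\kappa)\setminus\kappa).
\]
So $\Q=\C(j(\kappa)\setminus\kappa)$ forces over $V[H]$ that $j$ lifts. No small sequences of ordinals are added by $H$. Hence $\Q$ is the same whether computed in $V$ or in $V[H]$, and it is isomorphic to $\C(\theta)$ for $\theta=|j(\kappa)|$.

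\begin{theorem}\label{main}
Assume $V=L[U]$, where $U$ is a normal measure over $\kappa$, and let $\nu<\kappa$ be any uncountable regular cardinal. Then $\C(\kappa)$ preserves cofinalities and forces the following.

(i) $2^\sigma=\sigma^+$ for $\omega\leq\sigma<\nu$, and $2^\sigma=\kappa$ for $\nu\leq\sigma<\kappa$.

(ii) There is a uniform ultrafilter $D$ over $\kappa$ such that $\kappa$ is the only element of $K_D$ which is $\geq\nu$.
\end{theorem}

\begin{proof}
GCH holds in $V$, so $\C(\kappa)$ is $\nu$-closed and $\nu^+$-c.c. Preservation of cofinalities and (i) are standard. The hypotheses of Proposition \ref{square} hold in $V$. They remain true in $V[H]$, since cofinalities are preserved and no small sets of ordinals are added.

Thus $B(\Q)$ has a $\nu$-narrow filter in $V[H]$. By Lemma \ref{transfer}, $U$ extends to a $(\nu,\kappa)$-narrow filter. Let $D$ be any ultrafilter containing it. Since $\kappa$ is regular and $D$ contains all final segments of $\kappa$, $D$ is uniform. Now (ii) follows from \ref{props}(ii).
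\end{proof}

\begin{cor}\label{ends}
The following hold in the model of Theorem \ref{main}.

(a) If $\nu=\lambda^+$, then $D$ is $(\mu,\mu)$-regular for $\mu=\beth_2(\lambda)=\beth_1(\lambda^{+n})$, $1\leq n<\omega$, but
\[
K_D\cap[\lambda,2^\lambda]=\{\lambda\}.
\]
Here $\lambda$ can be any infinite cardinal below $\kappa$. For $\lambda=\omega$ we get $2^\omega=\omega_1$ and $K_D=\{\omega,2^{\omega_1}\}$.

(b) $D$ is $(2^\nu,2^\nu)$-regular and $K_D\cap[\nu,2^\nu]=\{2^\nu\}$, although $2^{<\nu}=\nu$.

(c) $|\prod_D\nu|>\nu$, and $D$ has no finest partition into fewer than $\nu$ classes.

(d) If $\nu$ is inaccessible, then $K_D$ is unbounded below $\nu$, but $\nu,\nu^+\notin K_D$.
\end{cor}

\begin{proof}
By \ref{props}(i), $D$ is $(\kappa,\kappa)$-regular, and $\kappa=2^\nu$. This gives (b). It also gives (a), where $\lambda\in K_D$ by Theorem \ref{old}.

By \ref{props}(iv), $|\prod_D2^\nu|>2^\nu$, so $|\prod_D\nu|>\nu$ by \ref{props}(v). A finest partition would give $|\prod_D\nu|\leq\nu^{<\nu}=\nu$. This proves (c).

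In (d), $\prod_D\nu$ is the union of the sets $\prod_D\alpha$, for $\alpha<\nu$, because $\nu\notin K_D$. By (c), $|\prod_D\sigma|>\nu$ for some $\sigma<\nu$. For each $\lambda\in[\sigma,\nu)$ we get $|\prod_D2^\lambda|>2^\lambda$. So $K_D$ meets $[\lambda,2^\lambda]$ by Theorem \ref{old}, and $2^\lambda<\nu$.
\end{proof}

Part (a) answers (I), and (a) and (b) together show that both ends of the interval in Theorem \ref{old} are attained. Part (b) also refutes \cite[Question 3.1]{Lp} from a single measurable cardinal. The counterexample given there uses a stronger hypothesis, and it is asked whether a measurable is enough.

Adler and Jorgensen asked the following (see \cite[Problem 3.5(a)]{Lp}). If $|\prod_D\mu|>\mu$ and $\nu$ is least such that $\mu^\nu>\mu$, must $D$ be $\sigma$-descendingly incomplete for some $\sigma\in[\nu,\mu]$? For regular $\sigma$ this property means $\sigma\in K_D$. So (c), with $\mu=\nu$, gives a negative answer. Part (c) also shows that $2^\nu<\kappa$ cannot be weakened to $2^\nu\leq\kappa$ in Silver's lemma. Part (d) answers \cite[Problem 5.2]{Lp} negatively for inaccessible cardinals.

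\begin{cor}\label{equi}
The following are equiconsistent over ZFC.

(i) There is a measurable cardinal.

(ii) For some $\lambda$, some $\mu=\beth_m(\lambda^{+n})$ with $m\geq1$, and some $(\mu,\mu)$-regular $D$, we have $K_D\cap(\lambda,2^\lambda]=\emptyset$.
\end{cor}

\begin{proof}
One direction is \ref{ends}(a). Assume (ii). We may suppose that $D$ is uniform over a cardinal $\sigma$. Since $|\prod_D\mu|>\mu=\mu^\lambda$, we have $\sigma>\lambda$. Since $\sigma\in K_D$, it follows that $\sigma>\lambda^+$. As $\lambda^+\notin K_D$, $D$ is not $(\omega,\lambda^+)$-regular.

By Donder's theorem \cite[Theorem 4.5]{Do}, if there is no inner model with a measurable cardinal, then every uniform ultrafilter over $\sigma$ is $(\omega,\sigma')$-regular for all $\sigma'<\sigma$. So there is such an inner model.
\end{proof}

For $(m,n)=(1,0)$, the regularity hypothesis does yield an element of $K_D$ in $(\lambda,2^\lambda]$. This follows from $\cf2^\lambda>\lambda$, using \cite[Proposition 2.6]{Lp} if $2^\lambda$ is singular. We now show that this is the only such pair, and that completeness of $D$ does not help.

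\begin{theorem}\label{compact}
Let $\lambda$ be an infinite regular cardinal, and let $\kappa>\lambda$ be measurable. There is a $\lambda$-directed closed forcing which makes $2^\lambda=\lambda^+$ and $2^{\lambda^+}=\kappa$, and such that the following hold in the extension.

(a) If $\kappa$ was strongly compact, there is an ultrafilter $D$ with $K_D\cap[\lambda,2^\lambda]=\{\lambda\}$ which is $(\beth_m(\lambda^{+n}),\beth_m(\lambda^{+n}))$-regular for all $m\geq1$ and $n\geq0$ with $(m,n)\neq(1,0)$.

(b) If $\lambda$ was indestructibly supercompact in the sense of \cite{La1}, there is a $\lambda$-complete ultrafilter $D$ with $K_D=\{\lambda,2^{\lambda^+}\}$.
\end{theorem}

\begin{proof}
Choose a Mahlo cardinal $\nu$ with $\lambda<\nu<\kappa$. Force with $\C(\kappa)$, obtaining $V[H]$, and then with the Levy collapse $\Col(\lambda,{<}\nu)$. In $V[H]$, $\nu$ is still Mahlo and $2^\nu=\kappa$. The collapse is $\nu$-c.c.\ and has size $\nu$. So in the final model $\nu=\lambda^+=2^\lambda$ and $2^\nu=\kappa$, and all cardinals $\geq\nu$ are preserved.

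Let $U\in V$ be as at the beginning of this section. By Proposition \ref{mahlo} and Lemma \ref{transfer}, in $V[H]$ it extends to a $\lambda$-complete $(\nu,\kappa)$-narrow filter $F$. We check that the filter $F'$ generated by $F$ after the collapse has the same two properties.

It is $\lambda$-complete because the collapse is $\lambda$-closed. Let $\dot f$ name a function from $I$ to $\gamma<\kappa$. By the $\nu$-c.c., the set $x_i$ of possible values of $\dot f(i)$ is small. Since $|\gamma|^{<\nu}<\kappa$ in $V[H]$, the map $i\mapsto x_i$ takes fewer than $\nu$ values on some $X\in F$. Then $\bigcup_{i\in X}x_i$ is small, and it contains all values of $\dot f$ on $X$.

For (a), let $\gamma$ be the cardinal $\beth_\omega(\lambda)$ of the final model. Take $U$ to be $\kappa$-complete and $(\kappa,\gamma)$-regular, and let $D\supseteq F'$ be any ultrafilter. The function witnessing the regularity of $U$ shows that $D$ is $(\kappa,\gamma)$-regular. All the cardinals $\beth_m(\lambda^{+n})$ in question lie in $[\kappa,\gamma]$, so \ref{props}(iii) applies.

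For (b), take $U$ to be a normal measure over $\kappa$. Since $\lambda$ remains supercompact, $F'$ extends to a $\lambda$-complete ultrafilter $D$, which is uniform over $\kappa$.

In both cases $K_D\cap(\lambda,\kappa)=\emptyset$ by narrowness, and $\lambda\in K_D$ by Theorem \ref{old}.
\end{proof}

\section{Between exponents.}

We turn to (II). The filters of Section \ref{narrow} are not enough here, since they give no control below $\nu$. We obtain $\omega_1$-narrow filters by passing to an inner model of a Cohen extension. The use of an intermediate model follows the pattern of \cite{Sh}. Lemma \ref{fin} is similar in spirit to Woodin's construction of generic filters over ultrapowers, described in \cite[Section 3]{BG}.

Assume $\nu^{<\nu}=\nu$. Let $\PP(X)$ be the set of $\omega$-sequences from $\C(X)$, where $r\leq^*s$ means that $r(n)\supseteq s(n)$ for all but finitely many $n$. The same set, ordered pointwise, is isomorphic to $\C(\omega\times X)$.

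If $r\leq^*s$, then a finite modification of $r$ is pointwise below $s$. So the identity is a projection from $\C(\omega\times X)$ onto $\PP(X)$. In particular, $\PP(X)$ preserves cofinalities and adds no small sequences of ordinals. For disjoint $X$ and $Y$ we have $\PP(X\cup Y)\cong\PP(X)\times\PP(Y)$.

\begin{lemma}\label{fin}
If $H$ is generic for $\PP(X)$, then in $V[H]$ the algebra $B(\C(X))$ has an $\omega_1$-narrow filter.
\end{lemma}

\begin{proof}
The elements $\bigvee_{n\geq m}r(n)$, for $r\in H$ and $m<\omega$, generate a filter. Indeed, given finitely many of them, take a common extension $r\in H$ of the sequences involved. Then $r(n)$ is below all of them for large $n$.

Let $p_0$ force that $\dot E$ is dense in $\C(X)$. Given $p_k$, choose $q_k\supseteq p_k(k)$ in $\C(X)$ and $p_{k+1}\leq^*p_k$ such that $p_{k+1}$ forces $q_k\in\dot E$. After a finite modification, $p_{k+1}$ is pointwise below $p_k$.

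Put $r(n)=q_n$. For $n\geq k$ we have $r(n)\supseteq p_n(n)\supseteq p_k(n)$, so $r\leq^*p_k$ for all $k$. Thus $r$ forces that all its own terms lie in $\dot E$. By genericity, every dense set in $V[H]$ contains all the terms of some $r\in H$. Their join belongs to the filter.
\end{proof}

\begin{theorem}\label{between}
Assume GCH. Let $\kappa$ be measurable, and let $\nu<\kappa$ be uncountable and regular. Then $\PP(\kappa^+)$ preserves cofinalities and forces that $2^\sigma=\sigma^+$ for $\omega\leq\sigma<\nu$, that $2^\nu=2^\kappa=\kappa^+$, and that some ultrafilter $D$ has $K_D=\{\omega,\kappa\}$.

In particular, if $\omega<\lambda<\kappa$ and $\nu=\lambda^+$, then $2^\lambda<\kappa<2^{\lambda^+}$ and $D$ is $\kappa$-decomposable, while $K_D\cap[\lambda,2^\lambda]=\emptyset$.
\end{theorem}

\begin{proof}
Let $H$ be generic for $\PP(\kappa^+)$. Since $V[H]$ is contained in an extension by $\C(\kappa^+)$, GCH holds below $\nu$ and $2^\kappa\leq\kappa^+$. Split $\kappa^+$ into $\kappa^+$ sets of size $\nu$. This gives $\kappa^+$ filters on $\PP(\nu)$, any two of which are mutually generic. They are distinct, because $\PP(\nu)$ is atomless. Since $|\PP(\nu)|=\nu$, we get $2^\nu\geq\kappa^+$.

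Let $U$ be a normal measure over $\kappa$. Put $X=j[\kappa^+]$ and $Y=j(\kappa^+)\setminus X$. By GCH, $|Y|=\kappa^+$. By the closure of $M$,
\[
j(\PP(\kappa^+))=\PP(j(\kappa^+))\cong\PP(X)\times\PP(Y).
\]
Conditions are small, so $j$ restricts to an isomorphism from $\PP(\kappa^+)$ onto $\PP(X)$. Hence $j[H]$ is $V$-generic for $\PP(X)$. Forcing over $V[H]$ with $\Q=\C(\omega\times Y)$ adds a $V[H]$-generic filter on $\PP(Y)$. Together they give an $M$-generic filter on $j(\PP(\kappa^+))$ containing $j[H]$. So $\Q$ forces that $j$ lifts to $V[H]$.

Now $\Q\cong\C(\kappa^+)$. By Lemmas \ref{fin} and \ref{transfer}, $U$ extends to an $(\omega_1,\kappa)$-narrow filter. Any ultrafilter $D$ containing it is uniform over $\kappa$, so $\kappa\in K_D\subseteq\{\omega,\kappa\}$. Finally $\omega\in K_D$, since otherwise $\kappa$ would be measurable, contrary to $2^\nu>\kappa$.
\end{proof}

\section{Further remarks.}

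Another principal result of \cite{Lp}, Theorem 2.2 there, concerns $(\lambda^+,\mu)$-regular ultrafilters with $\mu>\lambda$ and $\cf\mu\neq\cf\lambda$. Such an ultrafilter is either $(\cf\lambda,\cf\lambda)$-regular or $(\lambda',\mu)$-regular for some regular $\lambda'\leq\lambda$. It is asked in \cite[Remark 2.4]{Lp} whether the assumption on cofinalities is needed. A simple variation on Ketonen's example, recalled in \cite[Remark 5.5]{Lp}, shows that it is.

\begin{prop}
If $\kappa$ is $2$-huge and $\lambda=\kappa^{+\omega}$, then for some $\mu>\lambda$ there is a $\kappa$-complete ultrafilter which is $(\lambda^+,\mu)$-regular and not $(\lambda,\mu)$-regular.
\end{prop}

\begin{proof}
Let $j:V\to M$ have critical point $\kappa$, with $M$ closed under $j(j(\kappa))$-sequences. Then $\mu=j(\lambda)$ is a cardinal, and $j[\mu]\in M$ has cardinality $j(\lambda)$ in $M$. Let $D=\{X\subseteq[\mu]^\lambda\mid j[\mu]\in j(X)\}$. This ultrafilter is $\kappa$-complete, and the identity witnesses its $(\lambda^+,\mu)$-regularity. If $f$ witnessed $(\lambda,\mu)$-regularity, then $j(f)(j[\mu])$ would be a superset of $j[\mu]$ of cardinality $<j(\lambda)=\mu$, which is absurd.
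\end{proof}

This $D$ is neither $(\omega,\omega)$-regular nor $\lambda$-decomposable. So it also refutes Conjectures 2.5, 2.12 and 2.16 of \cite{Lp} in their unrestricted forms.

Our methods leave the following questions open.

\begin{problems}
(a) If $\nu=\nu^{<\nu}$ is a successor cardinal, does ZFC prove that every $B(\C(\theta))$ has a $\nu$-narrow filter?

(b) In our counterexamples to (I), $2^{\lambda^+}$ is weakly inaccessible. Is there one with $\lambda=\omega$ and $2^{\omega_1}=\omega_{\omega+1}$?

(c) Can the situation of Corollary \ref{ends}(d) occur at a singular cardinal? This is the remaining case of \cite[Problem 5.2]{Lp}.
\end{problems}

\end{document}
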